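\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{mathrsfs}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\girth}{girth}
\DeclareMathOperator{\arb}{arb}
\newcommand{\Exp}{\mathrm{Exp}_{\mathscr C}}

\begin{document}

\title{Path degeneracy by counting edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lin and Ossona de Mendez proved that large girth forces path degeneracy in every class with sub-exponential expansion, and they gave explicit thresholds for polynomial expansion and for excluded minors. Their argument depends on two results about dense minors, due to Diestel and Rempel and to K\"uhn and Osthus. We give a short proof of all three statements that uses neither result. Its core is a single first-moment count, which shows that minimum degree $3$ and girth $4r+3$ force a minor at depth $r$ with density at least $1+2^{r}/4$.
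\end{abstract}
\maketitle

\section{Introduction}

Path degeneracy is a tool for coloring graphs of large girth. It was used by Galluccio, Goddyn and Hell \cite{GGH} for graphs with an excluded minor, and by Ne\v{s}et\v{r}il and Ossona de Mendez \cite{NO} for more general sparse classes. We work with the variant of Lin and Ossona de Mendez \cite{LO}. Informally, a graph is \emph{$p$-path degenerate} if it can be dismantled by removing vertices of degree at most one and runs of at least $p-1$ consecutive vertices of degree two (see Section~\ref{sec:def}). As in \cite{LO}, the trivial case $p=1$ is left aside, and $p\ge2$ is an integer throughout.

Write $|G|$ and $\|G\|$ for the numbers of vertices and edges of $G$. Let $\nabla_r(G)$ be the largest density $\|H\|/|H|$ of a minor $H$ of $G$ whose branch sets have radius at most $r$. For a class $\mathscr C$, put
\[
\Exp(r)=\sup_{G\in\mathscr C}\nabla_r(G).
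\]
The expansion of $\mathscr C$ is \emph{sub-exponential} when this function is $2^{o(r)}$, and \emph{polynomial} when it is $r^{O(1)}$.

\subsection{Our results}

We give a new proof of the main result of \cite{LO}, that large girth forces path degeneracy, in each of its three forms. The first is qualitative.

\begin{restatable}[{\cite[Theorem 1.1]{LO}}]{theorem}{ThmSE}\label{th:se}
If $\mathscr C$ has sub-exponential expansion, then for each $p$ there is an integer $g_p$ such that all $G\in\mathscr C$ with $\girth(G)\ge g_p$ are $p$-path degenerate.
\end{restatable}

The second gives a threshold for polynomial expansion. Here $\log$ is the natural logarithm and $W_{-1}$ is the lower real branch of the Lambert function.

\begin{restatable}[{\cite[Theorem 1.2]{LO}}]{theorem}{ThmPol}\label{th:pol}
Suppose that $\Exp(r)\le a(r+\frac12)^b$ for all $r$, where $a,b>0$. Put
\[
x=-\frac{b}{\log 2}\,W_{-1}\left(-\frac{\log 2}{(24\sqrt2\,a)^{1/b}\,bp}\right)
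\]
and $g_p=\max\bigl(7,\,2\lfloor 2x\rfloor+4\bigr)(p-1)$. Then all $G\in\mathscr C$ with $\girth(G)>g_p$ are $p$-path degenerate. Moreover, $g_p\sim4bp\log_2p$ as $p\to\infty$.
\end{restatable}

The third gives a threshold linear in $p$ when a minor is excluded.

\begin{restatable}[{\cite[Theorem 1.6]{LO}}]{theorem}{ThmMC}\label{th:mc}
Let $d$ be the supremum of the average degrees of the graphs in a proper minor-closed class $\mathscr C$. Then all $G\in\mathscr C$ with
\[
\girth(G)>\bigl(4\log_2d+2\log_2(\min\{d,576\})+3\bigr)(p-1)
\]
are $p$-path degenerate.
\end{restatable}

We obtain each of them by choosing $r$ in the following statement.

\begin{restatable}{theorem}{ThmMain}\label{th:main}
Let $r\ge0$ be an integer and let $G$ be a graph with $\girth(G)>(4r+2)(p-1)$. If
\[
\nabla_{\lfloor(r+\frac12)(p-1)\rfloor}(G)<1+2^{r-2},
\]
then $G$ is $p$-path degenerate.
\end{restatable}

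The difficulty in all these theorems is to find a dense shallow minor in a graph of minimum degree at least $3$ and large girth. Dense minors of such graphs were first found by Thomassen \cite{Th}. Mader's method \cite{Ma}, which contracts trees grown around well-separated roots, gives density of order $2^r$ from girth about $8r$. Diestel and Rempel \cite{DR} lowered the girth to about $6r$. K\"uhn and Osthus \cite{KO} reached $4r+3$, and this is the source of the leading constant $4$ in Theorems~\ref{th:pol} and~\ref{th:mc}. The argument of \cite{LO} uses the last two results, with bounds on the depth that have to be read off their proofs. In particular, it extracts $\nabla_r\ge2^r/24$ from \cite{KO}.

We replace both results by Lemma~\ref{lem:dense}, whose proof takes two paragraphs and gives $\nabla_r\ge1+2^r/4$. The point is that one need not determine which branch sets are adjacent, or how many neighbors any one of them has. An $n$-vertex graph of minimum degree at least $3$ has at least $3n/2$ edges. Discarding the vertices far from about $n/2^r$ random roots leaves at least $5n/4$ edges on average. Contracting the remaining vertices onto the roots uses at most $n$ edges, and the girth keeps all the other edges distinct.

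The individual ingredients are known. Growing trees of radius $r$ around random roots is the idea of K\"uhn and Osthus \cite{KO}. The bound on the probability of being far from every root is the usual one for random dominating sets \cite[Chapter 1]{AS}. The fact that contracting small trees in a graph of large girth preserves $\|G\|-|G|$ was used to find dense minors by Borradaile, Eppstein and Zhu \cite[Lemma 4]{BEZ}. Our contribution is to combine them into the count above. No external result is used in the proofs. The lower-bound constructions of \cite{LO} are separate results, which we do not revisit.

\subsection{Applications}

The bounds in \cite{LO} on generalized arboricities, generalized acyclic indices and weak coloring numbers are obtained by combining Theorems~\ref{th:se}--\ref{th:mc} with elementary properties of path degenerate graphs. Hence they too become independent of \cite{DR,KO}. We include one such deduction, which answers a conjecture of Bartnicki et al.\ \cite[Conjecture 7]{B+} on minor-closed classes.

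Let $\arb_r(G)$ be the least number of colors in an edge coloring of $G$ in which each cycle $C$ sees at least $\min\{|C|,r+1\}$ colors.

\begin{restatable}[{\cite{LO}}]{corollary}{CorArb}\label{cor:arb}
Let $r\ge1$ and let $\mathscr C$ have sub-exponential expansion. Then $\arb_r(G)=r+1$ for all $G\in\mathscr C$ whose girth is finite and large enough.
\end{restatable}

\subsection{Structure of the paper}

Section~\ref{sec:pre} fixes the terminology. Section~\ref{sec:pd} proves Theorem~\ref{th:main} and then specializes it to the three kinds of classes. Section~\ref{sec:app} contains the proof of Corollary~\ref{cor:arb}.

\section{Preliminaries}\label{sec:pre}

Graphs are finite and simple, and forests have infinite girth. The minimum degree of a non-empty graph $G$ is denoted by $\delta(G)$. The \emph{radius} of a rooted tree is the largest distance from its root to one of its vertices.

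Let $r\ge0$ be an integer. A graph $H$ is a \emph{minor of $G$ at depth $r$} if $G$ contains disjoint rooted trees $T_v$, $v\in V(H)$, of radius at most $r$, such that some edge of $G$ joins $T_u$ to $T_v$ whenever $uv\in E(H)$. Thus $\nabla_r(G)$ is the maximum of $\|H\|/|H|$ over the non-empty graphs $H$ of this kind. Half-integer depths are also defined in \cite{LO}, but we need the hypotheses on $\Exp$ only at integers.

\section{Path degeneracy}\label{sec:pd}

\subsection{Definition and basic facts}\label{sec:def}

A path in a graph is a \emph{strict ear} if its two ends are distinct and each of its internal vertices has degree $2$ in the graph. A \emph{$p$-reduction} removes one vertex of degree at most $1$, or all the internal vertices of a strict ear with at least $p$ edges. A graph is \emph{$p$-path degenerate} if some sequence of $p$-reductions removes all its vertices.

The first step is the standard suppression of vertices of degree $2$, as in \cite{GGH,NO,LO}.

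\begin{lemma}\label{lem:suppress}
Suppose that $G$ is not $p$-path degenerate and $\girth(G)>2(p-1)$. Then there is a graph $F$ with $\delta(F)\ge3$ and $\girth(F)\ge\girth(G)/(p-1)$ such that, for all integers $r\ge0$,
\[
\nabla_r(F)\le\nabla_{\lfloor(r+\frac12)(p-1)\rfloor}(G).
\]
\end{lemma}

\begin{proof}
Apply $p$-reductions for as long as possible. This leaves a non-empty subgraph $S$ with $\delta(S)\ge2$, all of whose strict ears have length at most $p-1$. Each cycle of $S$ has length greater than $p$. It therefore contains two vertices of degree at least $3$ in $S$, as otherwise it would contain a strict ear of length $p$. Hence suppressing the vertices of degree $2$ gives a loopless multigraph $F$ with $\delta(F)\ge3$, whose edges correspond to strict ears of $S$. A cycle of length $\ell$ in $F$ gives a cycle of length at most $\ell(p-1)$ in $G$. This excludes parallel edges and proves the bound on $\girth(F)$.

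Now take disjoint rooted trees of radius at most $r$ in $F$, and replace them by their subdivisions in $S$. For each edge of $F$ between two different trees, extend these trees along the corresponding ear, giving each internal vertex to the nearer end (breaking a tie arbitrarily). The new trees are disjoint and have radius at most $r(p-1)+\lfloor(p-1)/2\rfloor$, and adjacent trees remain adjacent.
\end{proof}

\subsection{Dense shallow minors of graphs of large girth}

\begin{lemma}\label{lem:dense}
Let $r\ge0$ be an integer. If $\delta(F)\ge3$ and $\girth(F)>4r+2$, then $\nabla_r(F)\ge1+2^{r-2}$.
\end{lemma}

\begin{proof}
Let $n=|F|$. Since $\|F\|\ge3n/2$, we may assume that $r\ge2$. For $X\subseteq V(F)$, let $F_X$ be the subgraph induced by the vertices at distance at most $r$ from $X$. For each vertex of $F_X$ outside $X$, choose an edge to a neighbor closer to $X$. These edges, at most $n-|X|$ in number, form a spanning forest of $F_X$ with one tree of radius at most $r$ rooted at each vertex of $X$. Contracting the trees creates no loop and no parallel edges, since either would give a cycle of length at most $4r+2$ in $F$. We obtain a minor at depth $r$ with $|X|$ vertices and at least $\|F_X\|-n+|X|$ edges. Therefore
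\begin{equation}\label{eq:count}
\|F_X\|-n\le\bigl(\nabla_r(F)-1\bigr)\,|X|,
\end{equation}
and this also holds when $X$ is empty.

Put each vertex in $X$ independently with probability $2^{-r}$. By the assumptions on the degrees and the girth, each ball of radius $r$ has at least
\[
1+3(1+2+\dots+2^{r-1})=3\cdot2^r-2\ge\tfrac52\cdot2^r
\]
vertices. So a given vertex lies outside $F_X$ with probability at most $e^{-5/2}<\frac1{12}$, and a given edge lies outside $F_X$ with probability at most $\frac16$. Thus $\mathbb E\|F_X\|\ge\frac56\cdot\frac{3n}2=\frac{5n}4$. Taking expectations in \eqref{eq:count} gives
\[
\frac n4\le\bigl(\nabla_r(F)-1\bigr)\frac n{2^r}.\qedhere
\]
\end{proof}

\ThmMain*

\begin{proof}
Otherwise, Lemma~\ref{lem:suppress} gives a graph $F$ with $\delta(F)\ge3$, $\girth(F)>4r+2$ and $\nabla_r(F)<1+2^{r-2}$, contrary to Lemma~\ref{lem:dense}.
\end{proof}

\subsection{Classes with sub-exponential expansion}

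\ThmSE*

\begin{proof}
For fixed $p$, the quantity $\Exp(\lfloor(r+\frac12)(p-1)\rfloor)$ is $2^{o(r)}$, so it is less than $2^{r-2}$ for some $r$. By Theorem~\ref{th:main}, we can take $g_p=(4r+2)(p-1)+1$.
\end{proof}

\subsection{Classes with polynomial expansion}

We need only the definition of $W_{-1}$: for $-1/e\le z<0$, the number $W_{-1}(z)$ is the smallest real solution of $we^w=z$, and it is at most $-1$.

\ThmPol*

\begin{proof}
The substitution $w=-x\log2/b$ shows that $x$ is the largest positive solution of
\begin{equation}\label{eq:x}
2^x=24\sqrt2\,a\,(px)^b.
\end{equation}
(A solution exists unless all graphs in $\mathscr C$ are edgeless. Indeed, an edge gives $a2^{-b}\ge\Exp(0)\ge\frac12$, so the right side exceeds the left side at $\frac12$.) Beyond the largest solution, the left side exceeds the right side.

Let $r\ge0$ be the least integer such that $t=r+\frac12$ is greater than $x$. Then $2r-1\le\lfloor2x\rfloor$, so $(4r+2)(p-1)\le g_p$. Moreover,
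\[
\Exp(\lfloor t(p-1)\rfloor)\le a\bigl(t(p-1)+\tfrac12\bigr)^b\le a(pt)^b<\frac{2^t}{24\sqrt2}=\frac{2^r}{24}.
\]
Hence Theorem~\ref{th:main} applies to every $G\in\mathscr C$ with $\girth(G)>g_p$.

Finally, $x\ge b/\log2$, and \eqref{eq:x} reads $x-b\log_2x=b\log_2p+O(1)$. So $x\sim b\log_2p$ and $g_p\sim4bp\log_2p$.
\end{proof}

The same proof works with $4$ in place of $24$.

\subsection{Minor-closed classes of graphs}

\ThmMC*

\begin{proof}
If $d<2$, then $\mathscr C$ consists of forests, which are $p$-path degenerate. So assume that $d\ge2$, and let $r\ge0$ be the least integer with $1+2^{r-2}>d/2$. Every minor of a graph in $\mathscr C$ has density at most $d/2$. By Theorem~\ref{th:main}, it suffices to check that
\[
4r+2\le\min\{4\log_2d+2\log_2576+3,\ 6\log_2d+3\}.
\]
This is clear if $r=0$. Otherwise $2^{r-2}\le d-2$ by minimality, whence
\[
4r+2\le4\log_2(d-2)+10.
\]
This is plainly less than the first term of the minimum. For the second term, the AM--GM inequality applied to $\frac{d-2}2,\frac{d-2}2,2$ gives $d^3\ge\frac{27}2(d-2)^2$. Thus $d^6\ge2^7(d-2)^4$, that is, $4\log_2(d-2)+10\le6\log_2d+3$.
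\end{proof}

For $d\ge3$, the proof gives the smaller threshold $(4\log_2(d-2)+10)(p-1)$. This has the same form as the lower bound proposed in \cite[Conjecture 1.8]{LO}.

\section{Applications}\label{sec:app}

The following deduction uses the coloring from \cite{LO}.

\CorArb*

\begin{proof}
A cycle of length at least $r+1$ forces $\arb_r(G)\ge r+1$. Conversely, if the girth is large enough, then Theorem~\ref{th:se} gives a sequence of $(r+1)$-reductions that removes all of $G$. Use all $r+1$ colors on the edges of each ear in this sequence, and color the other edges arbitrarily with the same colors. Given a cycle $C$, consider the first reduction that removes a vertex of $C$. That vertex still has degree at least $2$, so the reduction removes the interior of a strict ear. The cycle $C$ contains this whole ear, and so it sees all $r+1$ colors.
\end{proof}

\begin{thebibliography}{10}

\bibitem{AS}
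N.~Alon and J.~H. Spencer, \emph{The probabilistic method}, 4th ed., Wiley, 2016.

\bibitem{B+}
T.~Bartnicki et al., \emph{Generalized arboricity of graphs with large girth}, Discrete Math. \textbf{342} (2019), 1343--1350.

\bibitem{BEZ}
G.~Borradaile, D.~Eppstein, and P.~Zhu, \emph{Planar induced subgraphs of sparse graphs}, arXiv:1408.5939, 2014.

\bibitem{DR}
R.~Diestel and C.~Rempel, \emph{Dense minors in graphs of large girth}, Combinatorica \textbf{25} (2005), 111--116.

\bibitem{GGH}
A.~Galluccio, L.~A. Goddyn, and P.~Hell, \emph{High-girth graphs avoiding a minor are nearly bipartite}, J. Combin. Theory Ser. B \textbf{83} (2001), 1--14.

\bibitem{KO}
D.~K\"uhn and D.~Osthus, \emph{Minors in graphs of large girth}, Random Structures Algorithms \textbf{22} (2003), 213--225.

\bibitem{LO}
Y.~Lin and P.~Ossona de Mendez, \emph{Path degeneracy and applications}, arXiv:2503.18614, 2025.

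\bibitem{Ma}
W.~Mader, \emph{Topological subgraphs in graphs of large girth}, Combinatorica \textbf{18} (1998), 405--412.

\bibitem{NO}
J.~Ne\v{s}et\v{r}il and P.~Ossona de Mendez, \emph{A note on circular chromatic number of graphs with large girth and similar problems}, J. Graph Theory \textbf{80} (2015), 268--276.

\bibitem{Th}
C.~Thomassen, \emph{Girth in graphs}, J. Combin. Theory Ser. B \textbf{35} (1983), 129--141.

\end{thebibliography}

\end{document}
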